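# Risk Transfer with Bounded Contracts: a Sharp Inf-Convolution Theorem for $g$-Conditional Risk Measures

Claude

*Autonomous unpublished manuscript*

Two agents who share an exposure $\xi$ through a contract $F$ carry the total risk $\mathcal R^A(\xi-F)+\mathcal R^B(F)$. Its infimum over $F$ is the inf-convolution $\mathcal R^A\square\mathcal R^B$. Suppose that both risk measures come from BSDEs with convex coefficients $g^A$ and $g^B$. Barrieu and El Karoui [2, Theorem 8.2] identify the inf-convolution with the solution of the BSDE with coefficient $g^A\square g^B$. Their coefficients are Lipschitz or quadratic and satisfy a recession condition. The pointwise minimizer is assumed to be admissible, and the contract built from it need not be bounded.

Kazi-Tani, Possamaï and Zhou [13] extend this result to quadratic BSDEs with jumps. Sui and Wu [18] treat constrained BSDEs, assuming that the candidate contract is bounded. When one of the risk measures is continuous from below, the value can be computed by duality (see [2, Theorems 3.1 and 7.4] and Klöppel and Schweizer [14]), and we do not regard the identity as new in that case.

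In general, however, an inf-convolution may lose the Fatou property (see Acciaio [1]). The representation theorems of Delbaen, Peng and Rosazza Gianin [7] and of Ferrari et al. [10] therefore do not apply to it a priori. Bounded optimal contracts exist under law invariance (Jouini, Schachermayer and Touzi [11]). The work closest to ours is that of Delbaen [5], who studies bounded decompositions of a bounded claim between independent Brownian markets. This corresponds to indicator functions of orthogonal subspaces, and we claim nothing qualitatively new for that pair of coefficients.

In this paper, exposures and contracts are bounded. Coefficients may grow arbitrarily fast or take the value $+\infty$, and no admissibility or recession condition is assumed. We prove three results.

- **The exact hypothesis for the theorem of Barrieu and El Karoui (Theorem 3.1).** The inf-convolution solves the BSDE with coefficient $g^A\square g^B$ for every exposure if and only if
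$$\inf_y\{g^A(z-y)+g^B(y)+|y|^2\}\le K(1+|z|^2)$$
for some constant $K$. Quadratic growth of $g^A\square g^B$ is not enough.
- **An extension beyond solvable BSDEs, with a rate (Theorem 2.1).** Under a splitting condition, the identity holds for minimal supersolutions, and contracts of size $O(\log(1/\varepsilon))$ are $\varepsilon$-optimal. This order is sharp. The condition holds if one coefficient is strongly convex, and for all non-negative coefficients in dimension one.
- **A converse to Borch's theorem (Theorem 4.1).** When $g^A\square g^B$ is finite, every exposure has a bounded optimal contract if and only if the coefficients are dilatations of each other or one of them equals $g^A\square g^B$.

The sufficient conditions for the identity allow random coefficients. The necessity in Theorem 3.1, and Theorem 4.1, are proved for coefficients depending on $z$ only.

## Part I: The Residual Risk Measure

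## 1. General Framework

### 1.1 Coefficients and Risk Measures

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented filtration $(\mathcal F_t)$. We write $\|\cdot\|$ for the norm of $L^\infty=L^\infty(\mathcal F_T)$. The predictable $\sigma$-field is completed under $d\mathbb P\times dt$. For a bounded or BMO process $q$, we denote by $\mathbb Q^q$ the equivalent probability under which $W^q=W-\int q\,ds$ is a Brownian motion (Kazamaki [12]).

A *coefficient* is a function $f(\omega,t,z)\in(-\infty,+\infty]$, jointly measurable for the predictable and Borel $\sigma$-fields and convex in $z$, such that
$$f(t,0)\le0,\qquad f(t,z)\ge\mu_t\cdot z-a\tag{1}$$
for some bounded predictable $\mu$ and some constant $a\ge0$. It is *autonomous* if it depends on $z$ only, in which case we take $\mu$ constant.

**Definition 1.1.** An *$f$-supersolution* on $[t,T]$ is a bounded càdlàg adapted process $Y$ with
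$$dY_s=Z_s\,dW_s-f(s,Z_s)\,ds-dC_s,$$
where $C$ is adapted and non-decreasing, $Z$ is predictable, and $\int_t^T(|Z_s|^2+|f(s,Z_s)|)\,ds<\infty$ a.s. For $\xi\in L^\infty$, we set
$$\mathcal R^f_t(\xi)=\operatorname{ess\,inf}\{Y_t:\ Y\text{ is an $f$-supersolution on }[t,T],\ Y_T\ge-\xi\}.$$

This is the approach of Drapeau, Heyne and Kupper [8]. By (1), the process $Y_s-as$ is a bounded $\mathbb Q^\mu$-supermartingale, so
$$Y_s\ge\mathbb E_{\mathbb Q^\mu}[Y_u\,|\,\mathcal F_s]-a(u-s),\qquad s\le u.\tag{2}$$

**Standing assumption.** The coefficients $g^A$ and $g^B$ are lower semicontinuous (lsc) in $z$ and vanish at $z=0$. Their inf-convolution
$$g(t,z)=\inf_y\{g^A(t,z-y)+g^B(t,y)\}$$
satisfies (1).

Since $g\le g^A$ and $g\le g^B$, the same pair $(\mu,a)$ serves for all three. In the autonomous case, the last requirement only says that $g>-\infty$. The function $g$ is measurable, being the decreasing limit of the minima over $|y|\le n$ [17, Proposition 14.47]. A bounded term $g^i(t,0)$ could be allowed by absorbing it into the exposure.

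We often omit the time argument. We write $\mathcal R^i=\mathcal R^{g^i}$ and
$$(\mathcal R^A\square\mathcal R^B)_t(\xi)=\operatorname*{ess\,inf}_{F\in L^\infty}\{\mathcal R^A_t(\xi-F)+\mathcal R^B_t(F)\}.$$
The sum of a $g^A$-supersolution and a $g^B$-supersolution is a $g$-supersolution. Hence
$$\mathcal R^g_t(\xi)\le(\mathcal R^A\square\mathcal R^B)_t(\xi).\tag{3}$$

### 1.2 Standard Properties of Supersolutions

**Lemma 1.2.** *Let $f$ be a coefficient, $\xi\in L^\infty$ and $m=\|\xi\|$.*

*i) For every $t$ and $\varepsilon>0$, there are a stopping time $\tau\in[t,T]$ and a process*
$$X_s=X_t+\int_t^{s\wedge\tau}\big(Z\,dW-f(Z)\,du\big)$$
*with values in $[-m-aT,m]$, such that $X_t\le\mathcal R^f_t(\xi)+\varepsilon$ and $X_T\ge-\xi$.*

*ii) For every $f$-supersolution, $\mathbb E[\int_s^T(|Z|^2+f(Z)^+)\,du\,|\,\mathcal F_s]$ is bounded uniformly in $s$.*

*iii) If $f\le K(1+|z|^2)$, then $\mathcal R^f(\xi)$ is the unique bounded solution of the BSDE $(f,-\xi)$, that is, of $dY=Z\,dW-f(Z)\,ds$ with $Y_T=-\xi$. If coefficients $f_n\le K(1+|z|^2)$ decrease to $f$, then $\mathcal R^{f_n}_t(\xi)\downarrow\mathcal R^f_t(\xi)$.*

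*iv) If $f$ is autonomous and lsc, the infimum defining $\mathcal R^f_0(\xi)$ is attained.*

**Proof:** i) The essential infimum is the infimum of a countable family. Pasting this family along an $\mathcal F_t$-measurable partition gives a process $Y$ with the dynamics of a supersolution, such that $Y_t\le\mathcal R^f_t(\xi)+\varepsilon$ and $Y_T\ge-\xi$. By (2), $Y\ge-m-aT$. The continuous process $X'=Y_t+\int_t^\cdot(Z\,dW-f(Z)\,du)$ dominates $Y$. Take $\tau=\inf\{s\ge t:X'_s\ge m\}\wedge T$ and $X_s=X'_{s\wedge\tau}\wedge m$.

ii) By Itô's formula,
$$d(e^{-Y})\ge e^{-Y}\big(f(Z)+\tfrac12|Z|^2\big)ds-e^{-Y}Z\,dW.$$
By (1), $f(z)+\frac12|z|^2\ge f(z)^++\frac14|z|^2-c$ for a constant $c$. Localize and take conditional expectations.

iii) A bounded solution $(Y,Z)$ exists by Kobylanski [15]. Let $(Y',Z')$ be a supersolution with $Y'_T\ge-\xi$. Convexity and quadratic growth give $f(Z')-f(Z)=\beta\cdot(Z'-Z)$ with $|\beta|\le c(1+|Z|+|Z'|)$. By ii), $\beta$ is BMO. Thus $Y'-Y$ is a bounded $\mathbb Q^\beta$-supermartingale with non-negative terminal value, and $Y'\ge Y$.

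For the last assertion we use the monotone stability theorem of [15]. It states that a monotone, uniformly bounded sequence of solutions converges to a solution, provided the coefficients have a common quadratic bound and converge locally uniformly. The latter holds here by Dini's theorem.

iv) We use the existence theorem of [8], also stated in [9]. For a non-negative, convex, lsc coefficient and a bounded terminal condition, the class of possibly unbounded supersolutions whose stochastic integral is a supermartingale has a smallest element, if it is non-empty.

Apply this under $\mathbb Q^\mu$ to the coefficient $f(z)-\mu\cdot z+a$ and the processes $Y_s-as$. Bounded supersolutions belong to the class, since their stochastic integrals are bounded below. The smallest element is therefore bounded above. It is bounded below because it is a supermartingale. $\square$

## 2. Inf-Convolution without Growth Conditions

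### 2.1 Statement of the Result

On the domain of $g^i$, we set
$$\Delta^i(z)=g^i(z)-2g^i(z/2)\ge0.$$
The function $h\mapsto hg^i(z)-g^i(hz)$ is concave on $[0,1]$. It vanishes at both ends and equals $\Delta^i(z)/2$ at $h=1/2$. Hence
$$g^i(hz)\le hg^i(z)-h(1-h)\Delta^i(z),\qquad 0\le h\le1.\tag{4}$$

**Condition (L).** There is a constant $K$ such that, $d\mathbb P\times dt$-a.e., every $z$ with $g(z)<\infty$ can be written $z=z^A+z^B$ with $g^A(z^A)+g^B(z^B)=g(z)$ and
$$|z^B|^2\le K\big(1+|z|^2+\Delta^A(z^A)+\Delta^B(z^B)\big).\tag{5}$$

By Lemma 6.1, (L) holds for any $g^A$ when $g^B$ is strongly convex. It also holds when $d=1$ and $g^A,g^B\ge0$.

**Theorem 2.1.** *Under (L), for every $\xi\in L^\infty$ and $t\in[0,T]$,*
$$(\mathcal R^A\square\mathcal R^B)_t(\xi)=\mathcal R^g_t(\xi).$$
*More precisely, let $b=1+aT+2\|\xi\|$. There is $\kappa>0$, depending only on $K$ and $T$, such that for every $\varepsilon\in(0,1]$ some contract $F$ satisfies*
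$$\mathcal R^A_t(\xi-F)+\mathcal R^B_t(F)\le\mathcal R^g_t(\xi)+\varepsilon,\qquad\|F\|\le\frac b\kappa\log\frac{88\,b}{\varepsilon}.$$

### 2.2 Construction of Bounded Contracts

The optimal split keeps the sum of the two agents' positions bounded, while each position may drift far away. Stopping the positions loses a fixed amount on a rare event, and a superquadratic agent may charge the full price for that event. Instead, we let each agent scale down her strategy by a feedback factor. The factors are read from an explicit function, in the spirit of Burkholder's method [4].

**Lemma 2.2.** *Let $Z^A,Z^B$ be predictable on $[t,T]$, with $\int_t^T(|Z^i|^2+|g^i(Z^i)|)\,ds<\infty$, and let $Z=Z^A+Z^B$. Assume that these processes satisfy (5). Let $X$ be an adapted process with values in $[m-b,m]$, where $b\ge1$, such that*
$$dX=Z\,dW-\big(g^A(Z^A)+g^B(Z^B)\big)ds.$$
*Choose $\kappa\in(0,1/4]$ with $18K\kappa^2\le\min(1/T,1/144)$. Then for every $\varepsilon\in(0,1]$ there is $F$ such that*
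$$\mathcal R^A_t(-X_T-F)+\mathcal R^B_t(F)\le X_t+\varepsilon,\qquad\|F\|\le\frac b\kappa\log\frac{44\,b}\varepsilon.$$

**Proof:** *Step 1: the feedback.* For $s\in[0,T]$ and $v=(v^A,v^B)\in\mathbb R^2$, set
$$u=\frac{v^A+v^B-m+b}{b},\qquad S=\frac{\varepsilon}{8b}\,e^{-s/T}\cosh\frac{\kappa v^B}{b},\qquad\varphi(u)=5-(1+u)^2,$$
$$\Phi(s,v)=v^A+v^B-b\,\varphi(u)\,S.$$
Then
$$\partial_A\Phi=1+2(1+u)S,\qquad\partial_B\Phi=\partial_A\Phi-\kappa\varphi(u)S\tanh(\kappa v^B/b).$$
On the compact set $\mathcal D=\{0\le u\le1,\ S\le1\}$, we have $1\le\varphi\le4$ and $1+S\le\partial_i\Phi\le6$. The functions $h^i=1/\partial_i\Phi$ therefore satisfy, on $\mathcal D$,
$$h^i\ge\tfrac16,\qquad1-h^i\ge\tfrac S2,\qquad|h^A-h^B|\le4\kappa.\tag{6}$$

Extend them to Lipschitz functions on $[0,T]\times\mathbb R^2$ with values in $[0,1]$. Writing $\Delta^i=\Delta^i(Z^i)$ and $h^i=h^i(s,V_s)$, consider the system
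$$dV^i=h^i\big(Z^i\,dW-g^i(Z^i)\,ds\big)+h^i(1-h^i)\Delta^i\,ds,\qquad V^A_t=X_t+\varepsilon,\quad V^B_t=0.$$
By (1),
$$0\le\Delta^i\le g^i(Z^i)-\mu\cdot Z^i+2a,\tag{7}$$
so $\Delta^i$ is pathwise integrable. The system has Lipschitz coefficients and is driven by continuous semimartingales. It thus has a unique solution.

Let $\sigma$ be the first time at which $u\ge1$, $u\le0$ or $S\ge1$, capped at $T$. At time $t$ we have $u>0$ and $S<1$. On $\{X_t+\varepsilon\ge m\}$ we have $\sigma=t$. In Steps 2 and 3 we work on the complement of this event, where $(s,V_s)\in\mathcal D$ on $[t,\sigma]$.

*Step 2: $\Phi(s,V_s)-X_s$ is non-decreasing on $[t,\sigma]$.* Since $h^i\partial_i\Phi=1$, the first-order terms in Itô's formula are
$$dX+\Big(\frac{b\varphi S}{T}+(1-h^A)\Delta^A+(1-h^B)\Delta^B\Big)ds.$$
In the coordinates $w=v^A+v^B$ and $y=v^B$,
$$\Phi_{ww}=\frac{2S}b,\qquad|\Phi_{wy}|\le\frac{4\kappa S}b,\qquad\Phi_{yy}\ge-\frac{4\kappa^2S}b.$$
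The volatility of $V^A+V^B$ is $\zeta=h^AZ+(h^B-h^A)Z^B$, and that of $V^B$ is $h^BZ^B$. The second-order term is therefore at least
$$\frac Sb\big(|\zeta|^2-4\kappa|\zeta||Z^B|-2\kappa^2|Z^B|^2\big)\ge\frac Sb\big(\tfrac12|\zeta|^2-10\kappa^2|Z^B|^2\big).$$
By (6), $|Z|/6\le|\zeta|+4\kappa|Z^B|$, so that $\frac12|\zeta|^2\ge\frac1{144}|Z|^2-8\kappa^2|Z^B|^2$. Collecting the terms, we obtain
$$d(\Phi-X)\ge\frac Sb\Big(\frac{b^2}T+\frac b2(\Delta^A+\Delta^B)+\frac{|Z|^2}{144}-18\kappa^2|Z^B|^2\Big)ds.$$
This is non-negative by (5) and the choice of $\kappa$.

*Step 3: the exit.* At time $t$, $\Phi-X=\varepsilon-b\varphi S\ge\varepsilon/2$. Hence $\Phi>X\ge m-b$ on $[t,\sigma]$, which gives
$$0<S\le\varphi(u)S<u\le1.$$
Thus $\sigma<T$ is possible only if $V^A_\sigma+V^B_\sigma=m\ge X_T$. If $\sigma=T$, then $V^A_T+V^B_T\ge\Phi\ge X_T$.

*Step 4: the contract.* On the whole of $\Omega$ we now have $V^A_\sigma+V^B_\sigma\ge X_T$. Since $S\le1$ up to $\sigma$,
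$$|V^B|\le\frac b\kappa\log\frac{16\,e\,b}\varepsilon\le\frac b\kappa\log\frac{44\,b}\varepsilon\quad\text{on }[t,\sigma].$$
The sum $V^A+V^B$ stays in $[m-b,m+1]$, so $V^A$ is bounded as well. By (4) and $g^i(0)=0$, the process $V^i$ stopped at $\sigma$ is a $g^i$-supersolution. For $F=-V^B_\sigma$, this yields $\mathcal R^B_t(F)\le0$ and $\mathcal R^A_t(-X_T-F)\le X_t+\varepsilon$. $\square$

**Proof of Theorem 2.1:** Apply Lemma 1.2 i) to $g$, with $\varepsilon/2$. By measurable selection, split $Z=Z^A+Z^B$ on $[t,\tau]$ as in (L), and set $Z^A=Z^B=0$ afterwards. By (5) and (7), on $[t,\tau]$,
$$|Z^B|^2\le K\big(1+4a+|Z|^2+g(Z)-\mu\cdot Z\big).\tag{8}$$
So $Z^A$ and $Z^B$ are pathwise square integrable. The processes $g^i(Z^i)$ have integrable lower bounds and an integrable sum, and are thus integrable. Lemma 2.2, again with $\varepsilon/2$, provides the contract because $X_T\ge-\xi$. The identity follows from (3). $\square$

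**Comments:** i) Estimate (8) and Lemma 1.2 ii) show that, along any supersolution, the minimizer $Z^B$ is BMO. Under (L), the admissibility assumed in [2, Theorem 8.2] is therefore automatic.

ii) Consider the normalized, time-consistent dynamic convex risk measures that have the Fatou property and give zero penalty to $\mathbb P$. By [7], [8] and [9], these are the $\mathcal R^f$ with $f\ge0$ lsc. Theorem 2.1 and Lemma 6.1 show that, *for $d=1$, this whole class is stable under inf-convolution*.

## 3. A Necessary and Sufficient Condition

We now determine when the residual risk measure solves a BSDE.

**Condition (Q).** There is a constant $K$ such that, $d\mathbb P\times dt$-a.e., for every $z$ there is $y$ with
$$g^A(z-y)+g^B(y)+|y|^2\le K(1+|z|^2).$$

The vector $y$ need not be optimal, and the infimum defining $g$ need not be attained. Condition (Q) holds when one coefficient has at most quadratic growth. It also holds for pairs such as $z_1^2+z_2^4$ and $z_1^4+z_2^2$, where neither does.

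**Theorem 3.1.** *1) Under (Q), for every $\xi\in L^\infty$, the process $(\mathcal R^A\square\mathcal R^B)(\xi)$ is, up to modification, the unique bounded solution of the BSDE $(g^A\square g^B,-\xi)$.*

*2) Suppose that $g^A,g^B$ are autonomous and that (Q) fails. Then for every $p>0$ there is an event $\Gamma$ with $\mathbb P(\Gamma)<p$ and*
$$(\mathcal R^A\square\mathcal R^B)_t(-\mathbf 1_\Gamma)\ge1-a(T-t)\quad\text{a.s., for every }t<T.$$

*3) For autonomous coefficients, the following are therefore equivalent:*

- *(Q) holds;*
- *for every $\xi\in L^\infty$, a modification of $(\mathcal R^A\square\mathcal R^B)(\xi)$ solves the BSDE $(g^A\square g^B,-\xi)$;*
- *for every $\xi\in L^\infty$, this process has a continuous modification.*

**Proof:** 1) Let $g^B_n=g^B+|z|^2/n$ and $g_n=g^A\square g^B_n$. Then $g_n\downarrow g$, and $g_n\le K(1+|z|^2)$ by (Q). The pair $(g^A,g^B_n)$ satisfies (L) by Lemma 6.1. Every $g^B_n$-supersolution is a $g^B$-supersolution, so (3) and Theorem 2.1 give
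$$\mathcal R^g\le\mathcal R^A\square\mathcal R^B\le\mathcal R^A\square\mathcal R^{g^B_n}=\mathcal R^{g_n}.$$
We conclude by Lemma 1.2 iii).

2) We use large drifts on short intervals, as Delbaen, Hu and Bao [6] do for a single superquadratic BSDE. Here the drifts are chosen from the functions
$$G^i(q)=\sup_z\{q\cdot z-g^i(z)-|z|^2\}\in[0,\infty),\qquad G=G^A+G^B.$$

*Step 1: an estimate for bounded supersolutions.* Let $\theta\in(0,1]$. Evaluating the supremum at $\theta z$ and using $g^i(\theta z)\le\theta g^i(z)$, we get
$$q\cdot z-g^i(z)\le\theta|z|^2+G^i(q)/\theta.$$
Let $Y^i$ be a $g^i$-supersolution with $|Y^i|\le L$, and let $q$ be constant. By Itô's formula, $\exp(-2\theta Y^i_s+2G^i(q)s)$ is a bounded $\mathbb Q^q$-submartingale. Hoeffding's lemma gives
$$\mathbb E_{\mathbb Q^q}[e^{-2\theta Y^i_T}\,|\,\mathcal F_s]\le\exp\big(-2\theta\,\mathbb E_{\mathbb Q^q}[Y^i_T\,|\,\mathcal F_s]+2\theta^2L^2\big).$$
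Therefore
$$Y^i_s\ge\mathbb E_{\mathbb Q^q}[Y^i_T\,|\,\mathcal F_s]-\theta L^2-(T-s)\,G^i(q)/\theta.\tag{9}$$

*Step 2: the event.* Choose $r_k\to\infty$ so that the standard Gaussian tails $p_k=\mathbb P(\mathcal N(0,1)\ge r_k/2)$ have sum less than $p$. By Lemma 6.2, there are vectors $q_k$ such that $\delta_k=r_k^2/|q_k|^2$ satisfies
$$\delta_k<T,\qquad\delta_k\to0,\qquad\delta_kG(q_k)\to0.$$
Set
$$\Gamma_k=\{q_k\cdot(W_T-W_{T-\delta_k})\ge\delta_k|q_k|^2/2\},\qquad\Gamma=\bigcup_k\Gamma_k.$$
Then $\mathbb P(\Gamma_k)=p_k$, while $\mathbb Q^{q_k}(\Gamma_k\,|\,\mathcal F_{T-\delta_k})=1-p_k$.

*Step 3: conclusion.* Fix $t<T$ and $F\in L^\infty$. Let $Y^A,Y^B$ be supersolutions on $[t,T]$, both bounded by $L$, with $Y^A_T\ge\mathbf 1_\Gamma+F$ and $Y^B_T\ge-F$. For large $k$, add the inequalities (9) at $s=T-\delta_k$ and $q=q_k$. Applying (2) to the $g$-supersolution $Y^A+Y^B$, we obtain
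$$Y^A_t+Y^B_t\ge1-p_k-2\theta L^2-\delta_kG(q_k)/\theta-a(T-t).$$
Let $k\to\infty$ and then $\theta\to0$. The resulting bound no longer depends on $L$, which proves 2).

3) If (Q) fails, take $p<1$ in 2). The process equals $\mathbf 1_\Gamma$ at time $T$, so it has no continuous modification. The other implications follow from 1). $\square$

**Example 3.2.** Let $d=2$ and
$$g^A(z)=\big((z_2^2-z_1)^+\big)^2,\qquad g^B(z)=|z_1|+z_2^4.$$
These coefficients are finite and satisfy the recession condition of [2, Proposition 8.1]. The choice $y=(z_1-z_2^2,0)$ gives $0\le g(z)\le|z_1|+z_2^2$, so the BSDE with coefficient $g$ is well posed. For each $\varepsilon>0$ we have $g\le\varepsilon+c_\varepsilon|z|^2$. Comparison with the entropic risk measure then shows that $\mathcal R^g_0(-\mathbf 1_\Gamma)\to0$ as $\mathbb P(\Gamma)\to0$.

Yet (Q) fails. At $z=(0,r)$ it would force $y_1=O(r)$ and $y_2=O(\sqrt r)$, and then $g^A(z-y)\sim r^4$. Hence there are events of arbitrarily small probability with $(\mathcal R^A\square\mathcal R^B)_0(-\mathbf 1_\Gamma)=1$.

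## Part II: Optimal Contracts

## 4. A Converse to Borch's Theorem

Quota sharing is optimal between agents whose risk measures are dilatations of each other (Borch [3]; Barrieu and El Karoui [2, Theorem 4.1]). We show that no other pair always admits a bounded optimal contract, except when one agent can take the whole risk at no extra cost.

**Theorem 4.1.** *Let $g^A,g^B$ be autonomous, with $g$ finite on $\mathbb R^d$. The following are equivalent:*

*a) for every $\xi\in L^\infty$, the infimum $(\mathcal R^A\square\mathcal R^B)_0(\xi)$ is attained in $L^\infty$;*

*b) $g=g^A$, or $g=g^B$, or $g^B=\gamma g^A(\cdot/\gamma)$ for some $\gamma>0$;*

*c) there is $\lambda\in[0,1]$ such that $F=\lambda\xi$ is optimal for every $\xi\in L^\infty$ and every $t$.*

**Proof:** Clearly c) implies a). Assume b). If $g=g^A$ or $g=g^B$, then $\lambda=0$ or $\lambda=1$ is optimal, by (3) and $\mathcal R^i_t(0)\le0$. In the third case, convexity gives $g=(1+\gamma)g^A(\cdot/(1+\gamma))$. Put $\lambda=\gamma/(1+\gamma)$. For every $g$-supersolution $Y$, the processes $(1-\lambda)Y$ and $\lambda Y$ are supersolutions for $g^A$ and $g^B$ respectively. Together with (3), this gives c).

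Assume now that b) fails, and let
$$M(z)=\{y:\ g^A(z-y)+g^B(y)=g(z)\}.$$
Lemma 6.3 provides vectors $z^1,z^2,\nu^1,\nu^2$ and numbers $c_1,c_2$ with
$$\nu^1\cdot z^1+\nu^2\cdot z^2=0,\qquad c_1+c_2>0,\qquad\nu^j\cdot y\ge c_j\ \text{ for all }y\in M(z^j).\tag{10}$$

*Step 1: the exposure.* Let $I_k=(T-2^{1-k}T,\,T-2^{-k}T]$ for $k\ge1$. Cut $I_k$ into $2k$ intervals of equal length $\ell_k$, on which an index $j(s)$ takes the values $1,2,1,2,\dots$ in turn. For a level $r$ to be fixed in Step 3, define
$$Z_s=z^{j(s)}\mathbf 1_{\{s\le\tau\}},\qquad X=\int_0^\cdot\big(Z\,dW-g(Z)\,ds\big),$$
where $\tau$ is the first time at which $|X|=r$, capped at $T$. The process $X$ is bounded, and we take $\xi=-X_T$.

The process $Z$ takes at most three values. Choose an $\varepsilon$-optimal split for each of them. The resulting processes are bounded, so they satisfy (5) for some $K$. The associated process in Lemma 2.2 differs from $X$ by at most $\varepsilon T$. Applying that lemma and letting $\varepsilon\to0$, we get $(\mathcal R^A\square\mathcal R^B)_0(\xi)\le0$.

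*Step 2: the form of an optimal contract.* Suppose that $F\in L^\infty$ is optimal. By Lemma 1.2 iv), there are supersolutions $(Y^i,Z^i,C^i)$ such that $U=Y^A+Y^B-X$ satisfies $U_0\le0\le U_T$. Fix a subgradient of $g$ at each of the points $0,z^1,z^2$, and let $q_s\in\partial g(Z_s)$ be the corresponding bounded process. With $\zeta=Z^A+Z^B-Z$,
$$dU=\zeta\,dW^q-\big[g^A(Z^A)+g^B(Z^B)-g(Z)-q\cdot\zeta\big]ds-dC^A-dC^B.$$
The bracket is non-negative. So $U$ is a bounded $\mathbb Q^q$-supermartingale, and it must vanish identically. Hence $\zeta=0$, $dC^i=0$ and $Z^B\in M(Z)$ a.e.

It follows that $q\in\partial g^B(Z^B)$, by (12) below. In particular $g^B(Z^B)\le q\cdot Z^B$, and so
$$dY^B\ge Z^B\,dW^q.\tag{11}$$

*Step 3: changes of measure.* Let $\beta^k_s=\nu^{j(s)}\mathbf 1_{I_k}(s)/\ell_k$. Write $\mathbb Q_k$ and $W^k$ for the probability and the Brownian motion associated with $q+\beta^k$. Then
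$$dX=Z\,dW^k+\big(q\cdot Z-g(Z)\big)ds+\beta^k\cdot Z\,ds.$$
The first two integrands are bounded independently of $k$ and $r$. By (10), the integral of the third never exceeds $|\nu^1\cdot z^1|$ in absolute value. By Doob's inequality, we can fix $r$ so large that $\mathbb Q_k(\tau=T)\ge1/2$ for all $k$.

Again by (10), $\int_0^s\beta^k\cdot Z^B\,du\ge-|c_1|$ for $s\le\tau$. On $\{\tau=T\}$, this integral is at least $k(c_1+c_2)$ at time $T$. Let $L$ be a bound for $|Y^B|$. By (11), for $s\le\tau$,
$$2L\ge\int_0^sZ^B\,dW^k+\int_0^s\beta^k\cdot Z^B\,du.$$
The stochastic integral stopped at $\tau$ is thus bounded above, so it is a $\mathbb Q_k$-submartingale. Taking expectations gives
$$2L\ge\tfrac k2(c_1+c_2)-|c_1|\quad\text{for every }k.$$
This is impossible, so a) fails. $\square$

**Comments:** Condition b) fails for any two non-proportional positive definite quadratic forms. Such pairs satisfy the assumptions of [2, Theorems 8.2 and 8.4]. The optimal structure constructed there therefore cannot, in general, be replaced by a bounded one.

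## 5. The Size of Nearly Optimal Contracts

The logarithmic order in Theorem 2.1 is already needed for quadratic coefficients.

**Proposition 5.1.** *Let $d=2$, $g^A(z)=z_2^2$ and $g^B(z)=z_1^2$, so that $g=0$ and (L) holds. There is $\xi$ with $\|\xi\|=2$ such that, for every integer $N\ge1$ and every $F$ with $\|F\|\le N$,*
$$\mathcal R^A_0(\xi-F)+\mathcal R^B_0(F)\ge\mathcal R^g_0(\xi)+\frac{256^{-N}}{576\,N}.$$

**Proof:** Write $W=(W_1,W_2)$. Let $e_k$ be the sign of the increment over $I_k$ of $W_1$ if $k$ is odd, and of $W_2$ if $k$ is even. Let $n^*$ be the first $n$ with $|e_1+\dots+e_n|=2$, and set $\xi=-\sum_{k\le n^*}e_k$. Then $\mathcal R^g_0(\xi)=\mathbb E[-\xi]=0$. Writing $-\xi=\int_0^TZ\,dW$, we have
$$J:=\int_0^TZ_2\,dW_2=\sum_{k\le n^*,\ k\text{ even}}e_k.$$
If the signs begin with $2N$ pairs $(-1,1)$ followed by $(1,1)$, then $J=2N+1$. Hence $\mathbb E(J-2N)^+\ge4^{-2N-1}$.

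Suppose that $\mathcal R^A_0(\xi-F)+\mathcal R^B_0(F)<\varepsilon\le1$. Lemma 1.2 i), with $a=0$, gives processes $X^i$ with $dX^i=Z^i\,dW-g^i(Z^i)\,ds$ and
$$|X^A|\le N+2,\qquad|X^B|\le N,\qquad X^A_0+X^B_0\le\varepsilon,\qquad X^A_T+X^B_T\ge-\xi.$$
The process $U_s=X^A_s+X^B_s+\mathbb E[\xi\,|\,\mathcal F_s]$ is a supermartingale with values in $[0,2N+4]$. It satisfies $dU=\zeta\,dW-d\Lambda$, where
$$\zeta=Z^A+Z^B-Z,\qquad\Lambda=\int_0^\cdot\big((Z^A_2)^2+(Z^B_1)^2\big)ds.$$
Thus $\mathbb E[U_T+\Lambda_T]\le\varepsilon$, and Itô's formula for $U^2$ gives $\mathbb E\int_0^T|\zeta|^2ds\le(4N+8)\varepsilon$. Now
$$X^B_T-X^B_0-J=\int_0^T\big(Z^B_1\,dW_1-Z^A_2\,dW_2\big)+\int_0^T\zeta_2\,dW_2-\int_0^T(Z^B_1)^2ds.$$
Since $|X^B_T-X^B_0|\le2N$, taking $L^1$ norms yields
$$4^{-2N-1}\le\sqrt\varepsilon+\sqrt{(4N+8)\varepsilon}+\varepsilon\le6\sqrt{N\varepsilon}.$$
This is the stated bound. $\square$

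## 6. Appendix: Three Facts from Convex Analysis

### 6.1 Sufficient Conditions for (L)

**Lemma 6.1.** *Condition (L) holds in each of the following cases.*

*i) $g^B-c|z|^2$ is convex for some constant $c>0$.*

*ii) $d=1$, and the infimum defining $g(t,0)$ is attained at a uniformly bounded $y_0(\omega,t)$. In this case $g$ is also lsc. If $g^A,g^B\ge0$, one can take $y_0=0$.*

**Proof:** Write $\psi(y)=g^A(z-y)+g^B(y)$.

i) If $g(z)<\infty$, then $\psi$ is proper, lsc and strongly convex, so it has a minimizer. Moreover $\Delta^B(y)\ge c|y|^2/2$, which gives (5).

ii) By reflection, we may assume $z\ge0$. If $y>y_0+z$, convexity gives
$$g^B(y)+g^B(y_0)\ge g^B(y-z)+g^B(y_0+z).$$
Adding $g^A(z-y)+g^A(-y_0)$ yields $\psi(y)+g(0)\ge g(0)+\psi(y_0+z)$. Exchanging the roles of $A$ and $B$, we likewise get $\psi(y)\ge\psi(y_0)$ for $y<y_0$. Hence
$$g(z)=\min_{0\le\lambda\le1}\big\{g^A((1-\lambda)z-y_0)+g^B(y_0+\lambda z)\big\}.$$
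This function is lsc, and a minimizer satisfies $|z^B|\le|y_0|+|z|$. $\square$

### 6.2 The Dual Form of (Q)

**Lemma 6.2.** *If $g^A,g^B$ are autonomous and (Q) fails, then the function $G$ of Section 3 satisfies $\liminf_{|q|\to\infty}G(q)/|q|^2=0$.*

**Proof:** The functions $g^i+|\cdot|^2$ are lsc and coercive. Their inf-convolution is thus exact, convex and lsc, and its conjugate is $G\ge0$. If the lower limit were positive, we would have $G\ge c|q|^2-c'$ with $c>0$. The inf-convolution would then be at most $c'+|z|^2/(4c)$, which implies (Q). $\square$

### 6.3 Separation of the Optimal Splits

We use the elementary inclusion
$$\partial g(z)\subset\partial g^A(z-y)\cap\partial g^B(y)\quad\text{for }y\in M(z).\tag{12}$$
It follows from $g(z+x)-g(z)\le g^B(y+x)-g^B(y)$ and the analogous inequality for $g^A$.

**Lemma 6.3.** *In the setting of Theorem 4.1, if b) fails, then (10) holds for some $z^j,\nu^j,c_j$.*

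**Proof:** The sets $M(z)$ are closed and convex. If some $M(z)$ is empty, take $z^1=z^2=z$, $\nu^j=0$ and $c_j=1$. If $0\notin M(0)$, take $z^1=z^2=0$ and separate $0$ strongly from $M(0)$. We may thus assume that all the $M(z)$ are non-empty and that $g(0)=0$. Subtracting the same linear function from $g^A$ and $g^B$ changes neither $M$ nor b). We may therefore also assume $g^A,g^B\ge g\ge0$.

Suppose that some $\lambda\in[0,1]$ satisfies $\lambda z\in M(z)$ for all $z$. If $\lambda=0$ or $\lambda=1$, then $g=g^A$ or $g=g^B$. Otherwise, by (12), the finite convex functions $\lambda g$ and $g^B(\lambda\,\cdot)$ share a subgradient at every point. They agree at $0$, so they coincide. Likewise $(1-\lambda)g=g^A((1-\lambda)\,\cdot)$. Then b) holds with $\gamma=\lambda/(1-\lambda)$. Hence no such $\lambda$ exists.

The compact intervals $\{\lambda\in[0,1]:\lambda z\in M(z)\}$ thus have empty intersection. By Helly's theorem, two of them are disjoint, say those of $z^1$ and $z^2$. If $\lambda z\in M(z)$ with $\lambda>1$, then $g^B(z)\le g^B(\lambda z)\le g(z)$, so $z\in M(z)$. Similarly, $\lambda<0$ gives $0\in M(z)$. The whole line $\mathbb R(z^1,z^2)$ therefore misses $M(z^1)\times M(z^2)$.

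Suppose that $(z^1,z^2)$ were a direction of recession of this product. For $j=1,2$, the closed convex function $g^B$ would be bounded above on a half-line of direction $z^j$. It would then be non-increasing in that direction everywhere [16, Theorem 8.6]. This gives $g^B(z^j)=0$ and $z^j\in M(z^j)$ for both $j$, a contradiction. The opposite direction is excluded in the same way, using $g^A$.

Two disjoint non-empty closed convex sets with no common direction of recession can be strongly separated [16, Corollary 11.4.1]. So there is a linear form $(\nu^1,\nu^2)$ that vanishes on the line and has a positive infimum on the product. Take $c_j=\inf_{y\in M(z^j)}\nu^j\cdot y$. $\square$
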